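\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\kh}{\mathrm{Kh}}
\newcommand{\akh}{\mathrm{AKh}}
\newcommand{\rl}[1]{\lVert #1\rVert}

\title{Khovanov spectra of periodic links via the thickened cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Borodzik--Politarczyk--Silvero and Stoffregen--Zhang that the Khovanov homotopy type of an $m$-periodic link carries a $\Z_m$-action, that the resulting equivariant stable homotopy type is an invariant, and that its fixed points are the annular Khovanov homotopy type of the quotient. We use a realization of Lawson, Lipshitz and Sarkar that involves no choices, so the rotation acts on it directly. The fixed points come from a dimension count, and one cancellation lemma handles all Reidemeister moves.
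\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Khovanov homology \cite{Kho} is the cohomology of a bigraded complex built from a link diagram $D$. Lipshitz and Sarkar \cite{LS} realized this complex as the cellular cochains of a finite spectrum $\X_{\kh}(D)=\bigvee_q\X^q_{\kh}(D)$. A diagram in $\C^*=\C\setminus\{0\}$ also has an annular Khovanov complex \cite{APS,Rob}, with a third grading $k$. It is realized by a spectrum $\X_{\akh}(D)=\bigvee_{q,k}\X^{q,k}_{\akh}(D)$.

Let $G=\Z_m$, $m\ge2$, act by rotation on $\C^*$ and on the solid torus $\C^*\times\R$, the complement of the rotation axis in $S^3$. An oriented link in $\C^*\times\R$, or a diagram in $\C^*$, is \emph{$m$-periodic} if $G$ preserves it together with its orientation. Periodic links are considered up to equivariant isotopy. Such an isotopy of $S^3$ preserves the axis, so it does not matter whether we view the link in $S^3$ or in the solid torus. The group acts on both Khovanov complexes of a periodic diagram \cite{Pol}.

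We give a new proof of the following two results, which are Theorems~1.3 and~1.4 of \cite{BPS}; see also \cite{SZ}.

\begin{theorem}\label{thm:main}
Let $D$ be an $m$-periodic diagram, and let $\X(D)$ be either $\X^{q,k}_{\akh}(D)$ or $\X^q_{\kh}(D)$.
\begin{enumerate}
\item $\X(D)$ admits a $G$-action compatible with the action on the corresponding Khovanov complex. More precisely, $\X(D)\simeq\Sigma^{-W}Y$ for a complex representation $W$ and a finite $G$-cell complex $Y$, and $\widetilde C^{*+\dim_\R W}_{\mathrm{cell}}(Y)$ is that Khovanov complex, as a complex of $\Z[G]$-modules.
\item The equivariant stable homotopy type of $\X(D)$ is an invariant of the periodic link.
\end{enumerate}
\end{theorem}

The fixed points of $\Sigma^{-W}Y$ under a subgroup $H$ are by definition $\Sigma^{-W^H}Y^H$.

\begin{theorem}[Geometric Fixed Point Theorem]\label{thm:geom}
Let $D$ be an $m$-periodic diagram and let $H\subset G$ have order $h>1$. Then
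\[
\X^{hq-(h-1)k,\,k}_{\akh}(D)^H\simeq\X^{q,k}_{\akh}(D/H),\qquad
\X^q_{\kh}(D)^H\simeq\bigvee_{hq'-(h-1)k=q}\X^{q',k}_{\akh}(D/H).
\]
\end{theorem}

For $h$ prime, Smith's inequality applied to $Y$ then bounds the mod $h$ (annular) Khovanov homology of $D$ from below by the annular homology of $D/H$, as in \cite{BPS,SZ}.

\subsection{General context}
Borodzik, Politarczyk and Silvero \cite{BPS} prove these theorems with equivariant flow categories, neat embeddings of manifolds with corners, and fixed sets of permutohedra. Stoffregen and Zhang \cite{SZ} develop external actions on Burnside functors and on homotopy coherent diagrams; they also treat odd Khovanov homology, which we do not. Both realizations depend on auxiliary choices, which have to be made equivariantly and then shown not to matter. Musyt \cite{Mus} gave a further construction with Burnside functors. Paliga \cite{Pal} proved that the actions of \cite{BPS} and \cite{SZ} agree. Our proof does not need a comparison with those actions, and we do not make one.

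We start instead from the \emph{thickened cube} of Lawson, Lipshitz and Sarkar \cite[Section 4]{LLS}. It has been used with a group action in \cite{AGW}, where the group does not move the cube. Three observations make the proof short.
\begin{itemize}
\item The thickened cube is a strictly commuting diagram of spaces of functions. The rotation acts on it, and restricting functions to fixed elements computes its geometric fixed points.
\item The ladybug matching says that two generators have the same label at one point. This rule is easy to follow through a cyclic cover.
\item Both sides of the third Reidemeister move are resolutions of the braid $\sigma_1\sigma_2\sigma_1\sigma_2$, and one set of thirteen local states of this braid reduces to either side. This replaces the six-crossing move used in \cite{LS}.
\end{itemize}

Several ideas are borrowed. Testing Reidemeister maps on all fixed sets is the strategy of \cite{BPS}. The statement of Theorem~\ref{thm:cat} appears in \cite{BPS,SZ}, and its part about edges goes back to Zhang \cite{Zh}. The cancellations for the first two Reidemeister moves are those of \cite{BN,LS}.

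Apart from classical facts, we quote only the non-equivariant construction of $\X_{\kh}$ (Theorems~\ref{thm:LLS} and~\ref{thm:LS}) and three textbook properties of $G$-spectra (Subsection~\ref{sub:term}).

\subsection{Outline of the paper}
Section~\ref{sec:cubes} describes Burnside cubes and their realizations, and Section~\ref{sec:equiv} adds a group action. Section~\ref{sec:kh} defines the equivariant Khovanov homotopy type. Theorem~\ref{thm:geom} is proved in Section~\ref{sec:fixed}, and Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Burnside cubes and their realizations}\label{sec:cubes}

\subsection{Burnside cubes}\label{sub:cubes}
For a finite set $N$, let $2^N$ be the category of subsets of $N$, with one arrow $u\to v$ whenever $u\supset v$.

\begin{definition}
A \emph{Burnside cube} over $N$ is a finite category $\cC$ with a functor $\pi\colon\cC\to2^N$ such that, for all $u\supset v\supset w$, every morphism over $u\to w$ factors uniquely as a morphism over $u\to v$ followed by a morphism over $v\to w$.
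\end{definition}

Write $M(u,w)$ for the set of morphisms over $u\to w$. By uniqueness, $M(u,u)$ consists of identities. For $u\supset u'\supset w'\supset w$, each $c\in M(u,w)$ has a well-defined middle factor $c[u',w']\in M(u',w')$.

The spans $M(u,u)\leftarrow M(u,w)\to M(w,w)$, with their composition, are exactly a $2$-functor from the cube to the Burnside category \cite[Section 4]{LLS2}. Such functors correspond to cubical flow categories \cite[Section 4]{LLS}. The factorization axiom is the one used for higher-rank graphs \cite{KP}.

An \emph{edge} is a morphism over some $u\to u\setminus\{i\}$. A \emph{square} is an equality between two composites of two edges. For each ordering of $u\setminus w$, a morphism in $M(u,w)$ is uniquely a composite of edges in that order, and any two orderings differ by adjacent transpositions. Hence \emph{a Burnside cube is presented by its edges and squares}.

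Order the objects by $x\ge y$ if there is a morphism $x\to y$. A subset $A$ of a poset is \emph{convex} if it contains everything between two of its elements. Downward closed and upward closed sets are convex. For a convex set $A$ of objects, the full subcategory $\cC[A]$ is again a Burnside cube.

\subsection{The realization}
Subdivide $[0,2]$ at $1$ and give $[0,2]^N$ the product cell structure. To an open cell $\tau$, with any point $t\in\tau$, attach the sets
\[
u=\{i: t_i<2\}\ \supset\ v=\{i:t_i\le1\}\ \supset\ w=\{i:t_i<1\}.
\]
The sets attached to a face $\tau'$ of $\tau$ satisfy $u\supset u'\supset v'\supset v\supset w\supset w'$.

Let $K$ be a based sphere. If some $t_i=0$, put $F_\tau(K)=*$. Otherwise let $F_\tau(K)$ be the space of functions $\phi\colon M(u,w)\to K$ such that all $c$ with $\phi(c)\ne *$ have the same initial factor $c[u,v]$. Thus
\begin{equation}\label{eq:F}
F_\tau(K)=\bigvee_{a\in M(u,v)}\ \prod_{b} K,
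\end{equation}
where $b$ runs over the elements of $M(v,w)$ that start where $a$ ends. For a face $\tau'$ with no zero coordinate, define $F_\tau(K)\to F_{\tau'}(K)$, $\phi\mapsto\phi'$, by
\begin{equation}\label{eq:face}
\phi'(c')=\sum_{\substack{e\in M(u,w')\\ e[u',w']=c'}}\phi\bigl(e[u,w]\bigr).
\end{equation}
The sum means its only term different from $*$, or $*$ if there is none. There is at most one such term: $\phi$ determines its factor $e[u,v]$, hence $e[u,u']$, and $c'$ is the rest of $e$. Likewise $\phi$ determines $c'[u',v']$, so $\phi'\in F_{\tau'}(K)$.

For a further face $\tau''$, elements of $M(u,w')$ and $M(u',w'')$ with the same factor in $M(u',w')$ glue to a unique element of $M(u,w'')$. So the face maps compose strictly.

\begin{definition}
Let $\rl{\cC}(K)$ be the quotient of $\bigvee_\tau\overline\tau_+\wedge F_\tau(K)$ by $(t,\phi)\sim(t,\phi')$, for $t$ in a face $\overline{\tau'}$ of $\overline\tau$. The \emph{realization} $\rl{\cC}$ is the orthogonal spectrum $V\mapsto\rl{\cC}(S^V)$. Its structure maps smash all values of $\phi$ with a point of a sphere.
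\end{definition}

In other words, $\rl\cC$ is the homotopy colimit of $F$ over the face poset of $[0,2]^N$. This is the construction of \cite[Section 4]{LLS}. The cells with no zero coordinate are the objects $u\to v\to w$ of the thickened cube, and \eqref{eq:F}--\eqref{eq:face} is the thickened functor. The remaining cells may be merged into one object without changing the homotopy colimit \cite[Lemma 4.41]{LLS}.

\begin{theorem}[{\cite[Sections 3--6]{LLS}}]\label{thm:LLS}
The spectrum $\rl\cC$ is stably equivalent to the realization, in the sense of \cite{LS}, of the cubical flow category corresponding to $\cC$.
\end{theorem}

We identify $[0,1]^J/\partial$ with the sphere $S^{\R^J}$.

\begin{lemma}\label{lem:formal}\
\begin{enumerate}
\item[(a)] The realization is functorial for isomorphisms of Burnside cubes, which may permute $N$. It takes disjoint unions to wedges.
\item[(b)] If $A$ is downward closed, extending functions by $*$ gives a map $\rl{\cC[A]}\to\rl\cC$. If $A$ is upward closed, restricting functions gives a map $\rl\cC\to\rl{\cC[A]}$.
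\item[(c)] Suppose $J\subset\pi(x)\subset J\sqcup N_0$ for all objects $x$, and let $\cC_0$ be $\cC$ regarded as a cube over $N_0$. Then $\rl\cC=S^{\R^J}\wedge\rl{\cC_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear. For (b), look at \eqref{eq:face}. If $A$ is downward closed and $e[u,w]$ lies in $\cC[A]$, then so does $e$. If $A$ is upward closed and $c'$ lies in $\cC[A]$, then again so does $e$. Hence both maps commute with the face maps. In (c), $M(u,w)$ is empty unless $t_i<1$ for $i\in J$ and $t_i=2$ for $i\notin J\sqcup N_0$.
\end{proof}

\subsection{Chain complex associated with a Burnside cube}
Define
\[
C_j(\cC)=\bigoplus_{|\pi(x)|=j}\Z x\otimes\Lambda^j\Z^{\pi(x)},\qquad
\partial(x\otimes\omega)=\sum_{\text{edges }x\to y}y\otimes\iota_i\omega .
\]
Here $\{i\}=\pi(x)\setminus\pi(y)$, and $\iota_i$ is contraction with the $i$-th coordinate. Ordering $N$ turns the exterior factors into the standard sign assignment.

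Put $X=\rl\cC$, and let $X_j$ be the part of $X$ over the cells with $|u|\le j$. The top-dimensional such cells include the cells $(0,1)^u\times\{2\}^{N\setminus u}$ with $|u|=j$. Over these, $F_\tau(K)$ is a wedge of copies of $K$ indexed by the objects over $u$. Collapsing all other cells gives a map
\[
\kappa\colon X_j/X_{j-1}\longrightarrow\bigvee_{|\pi(x)|=j}\Sigma^\infty S^{\R^{\pi(x)}}.
\]

\begin{proposition}\label{prop:chain}
The map $\kappa$ is a stable equivalence. It identifies the chain complex formed by the groups $H_j(X_j/X_{j-1})$ with $C_*(\cC)$, naturally for the maps in Lemma~\ref{lem:formal}(a),(b). In particular, $\rl\cC$ is a finite spectrum with the homology of $C_*(\cC)$.
\end{proposition}

\begin{proof}
The collapsed cells with $|u|=j$ and no zero coordinate fill the boxes
\[
(0,1)^w\times[1,2)^{u\setminus w}\times\{2\}^{N\setminus u},\qquad w\subsetneq u.
\]
In each box fix $i\in u\setminus w$. Pair every cell $\tau$ on which $1<t_i<2$ with its face $\tau'$ on which $t_i=1$. Attach the pairs in order of increasing $|w|$, and within each box in order of increasing dimension. This filters the collapsed part of $X_j/X_{j-1}$, and the quotients are suspensions of the cones of the maps $F_\tau\to F_{\tau'}$.

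Since $\tau$ and $\tau'$ have the same $u$ and $w$, the map $F_\tau(S^n)\to F_{\tau'}(S^n)$ is an inclusion of subcomplexes of the product $(S^n)^{M(u,w)}$. Both contain the wedge $\bigvee_{M(u,w)}S^n$, and the other cells of the product have dimension at least $2n$. So the cones are stably contractible, and $\kappa$ is a stable equivalence.

The maps of Lemma~\ref{lem:formal}(a),(b) preserve the filtration and commute with $\kappa$, which gives naturality. To find the coefficient of $y$ in the boundary of $x$, we may therefore pass to the downward closed set consisting of $x$ and all objects of smaller degree, and then to its upward closed subset $\{x,y\}$. If there is no edge $x\to y$, the realization is a wedge and the coefficient is $0$. Suppose there are $\ell>0$ edges. By Lemma~\ref{lem:formal}(c), the realization is $S^{\R^{\pi(y)}}$ smashed with the homotopy colimit of
\[
*\longleftarrow\mathbb S\xrightarrow{\ \mathrm{diagonal}\ }\prod_\ell\mathbb S\xleftarrow{\ \simeq\ }\bigvee_\ell\mathbb S\xrightarrow{\ \mathrm{fold}\ }\mathbb S,
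\]
where $\mathbb S$ is the sphere spectrum. This is the cone of a map of degree $\ell$. Finally, $\iota_i\omega$ is the boundary orientation of the face $t_i=1$ of $[0,1]^{\pi(x)}$.
\end{proof}

\section{Equivariant Burnside cubes}\label{sec:equiv}

\subsection{Terminology}\label{sub:term}
An orthogonal spectrum $X$ with a $G$-action can be evaluated on any $G$-representation $V$, with the diagonal action on $X(V)$. These objects model the genuine equivariant stable homotopy category \cite{MM,Sch}. We call an isomorphism in that category a \emph{$G$-equivalence}. For a subgroup $H$ with regular representation $\rho_H$, the \emph{geometric fixed points} $\Phi^HX$ form the spectrum with $n$-th space $X(n\rho_H)^H$. We use the following facts.
\begin{enumerate}
\item[(E1)] A $G$-map $f$ is a $G$-equivalence if and only if $\Phi^Hf$ is a stable equivalence for every subgroup $H$, including the trivial one \cite[Proposition 3.3.10]{Sch}.
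\item[(E2)] For finite based $G$-CW complexes, the stable $G$-maps from $Y$ to $Y'$ form the set $\operatorname{colim}_W[\Sigma^WY,\Sigma^WY']^G$. That is, the equivariant Spanier--Whitehead category is a full subcategory \cite[Section XII.7]{May}.
\item[(E3)] $\Phi^H\Sigma^\infty Y\simeq\Sigma^\infty Y^H$ and $\Phi^H\Sigma^{\pm W}X\simeq\Sigma^{\pm W^H}\Phi^HX$ \cite[Section V.4]{MM}.
\end{enumerate}
By (E3), the fixed points in Theorem~\ref{thm:geom} are geometric fixed points.

A \emph{$G$-cell complex} is a CW complex whose cells are permuted by $G$, each being a disc in a representation of its stabilizer. Representation spheres have equivariant triangulations, so a finite $G$-cell complex has the $G$-homotopy type of a finite $G$-CW complex.

\subsection{Fixed points of the realization}
An \emph{equivariant Burnside cube} is a Burnside cube with an action of $G$ that covers a free action on $N$. By Lemma~\ref{lem:formal}(a), $G$ acts on $\rl\cC$. It also acts on $C_*(\cC)$, on both tensor factors. The maps in Lemma~\ref{lem:formal}(b),(c) are equivariant when $A$, $J$ and $N_0$ are invariant.

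Let $\cC^H$ be the subcategory of objects and morphisms fixed by $H$. The factorization of a fixed morphism at an invariant subset is unique, and hence fixed. So $\cC^H$ is a Burnside cube over $N/H$.

\begin{proposition}\label{prop:fixed}
Restricting functions to fixed morphisms gives a stable equivalence $\Phi^H\rl\cC\to\rl{\cC^H}$. It is natural for the maps of Lemma~\ref{lem:formal}(b) with $A$ invariant.
\end{proposition}

\begin{proof}
Put $K=S^{n\rho_H}$, so that $K^H=S^n$. The fixed set of $[0,2]^N$ is $[0,2]^{N/H}$, and its cells are the fixed sets of the invariant cells $\tau$. Hence $\rl\cC(K)^H$ is glued over $[0,2]^{N/H}$ from the spaces $F_\tau(K)^H$ of equivariant functions. By \eqref{eq:F},
\[
F_\tau(K)^H=\bigvee_{a\in M(u,v)^H}\ \prod_{[b]}K^{\operatorname{Stab}_H(b)},
\]
where $[b]$ runs over $H$-orbits.

Restrict each function to $M(u,w)^H$. This commutes with the structure maps of the spectra and with the maps of Lemma~\ref{lem:formal}(b). It also commutes with the face maps: if $\phi$ is equivariant and $c'$ is fixed, a term of \eqref{eq:face} different from $*$ is unique, so its index $e$ is fixed. We obtain a natural map $\rl\cC(K)^H\to\rl{\cC^H}(S^n)$.

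Over each cell, this map forgets the factors for which $b$ is not fixed. Those factors are spheres of dimension $n\,[H:\operatorname{Stab}_H(b)]\ge2n$. So the map is $(2n-1)$-connected over each cell, and hence on homotopy colimits. Letting $n\to\infty$ proves the proposition.
\end{proof}

\subsection{Equivariant cells and equivariant subcategories}

\begin{proposition}\label{prop:cells}
There are a complex representation $W$ and a finite based $G$-cell complex $Y$ with $\Sigma^\infty Y$ $G$-equivalent to $\Sigma^W\rl\cC$. The cells of $Y$ other than the base point correspond to the objects of $\cC$, and $\widetilde C_{*+\dim_\R W}^{\mathrm{cell}}(Y)\cong C_*(\cC)$ as complexes of $\Z[G]$-modules.
\end{proposition}

\begin{proof}
Let $H$ have order $h$. The proof of Proposition~\ref{prop:fixed} works cell by cell. It therefore identifies $\Phi^H\kappa$ in degree $j$ with the map $\kappa$ of $\cC^H$ in degree $j/h$; if $h\nmid j$, the source and target of $\Phi^H\kappa$ are trivial. By Proposition~\ref{prop:chain} and (E1), $\kappa$ is a $G$-equivalence.

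Start with $Y_{-1}=*$, and suppose that $\Sigma^WX_{j-1}\simeq\Sigma^\infty Y_{j-1}$, where $W=\R\oplus W'$. Then $\Sigma^WX_j$ is the cone of a stable $G$-map
\[
\bigvee_{|\pi(x)|=j}S^{W'\oplus\R^{\pi(x)}}\longrightarrow Y_{j-1}.
\]
By (E2), after enlarging $W$ and suspending $Y_{j-1}$ accordingly, this is represented by a $G$-map of spaces. Let $Y_j$ be its cone, and let $Y=Y_{|N|}$. The skeleta of $Y$ correspond to the $X_j$, so Proposition~\ref{prop:chain} gives its cellular chains. We may take $W$ complex, so that $G$ preserves its orientation.
\end{proof}

\begin{corollary}\label{cor:whitehead}
Let $A$ be an invariant set of objects that is downward or upward closed. Suppose that, for every $H\subset G$, the inclusion or projection between $C_*(\cC[A]^H)$ and $C_*(\cC^H)$ is a quasi-isomorphism. Then the map of Lemma~\ref{lem:formal}(b) is a $G$-equivalence.
\end{corollary}

\begin{proof}
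By Propositions~\ref{prop:fixed} and~\ref{prop:chain}, each $\Phi^H$ of this map is a homology isomorphism of finite spectra, hence a stable equivalence. Apply (E1).
\end{proof}

\section{Khovanov homotopy type}\label{sec:kh}

\subsection{Khovanov chain complex}
Let $D\subset\C^*$ be a diagram with crossing set $N$. For $u\subset N$, let $D_u$ be the resolution with $1$-smoothings at $u$ and $0$-smoothings elsewhere. Each $0$-smoothing carries an arc, and surgery on that arc gives the $1$-smoothing. A \emph{generator} $x$ is a set $\pi(x)\subset N$ together with a label $+$ or $-$ on each circle of $D_{\pi(x)}$. We write $x(p)$ for the label of the circle through a point $p$.

Khovanov's TQFT assigns to a surgery the merge or split map
\[
(+,\pm),\,(\pm,+)\mapsto\pm,\quad(-,-)\mapsto0;\qquad
+\mapsto(+,-)+(-,+),\quad -\mapsto(-,-),
\]
and leaves the other circles alone. Draw an edge $x\to y$ whenever $x$ occurs in the image of $y$ under one surgery.

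For a cobordism from $D_{\pi(y)}$ to $D_{\pi(x)}$, call a boundary circle \emph{marked} if it is labelled $-$ in $y$ or $+$ in $x$. A connected planar cobordism is equivalent to a sequence of merges followed by a sequence of splits, so:
\begin{equation}\label{eq:planar}
\begin{minipage}{0.83\textwidth}
the matrix coefficient of a connected planar cobordism is $1$ if exactly one boundary circle is marked, and $0$ otherwise.
\end{minipage}
\end{equation}

A circle in $\C^*$ is \emph{essential} if it surrounds $0$, and \emph{trivial} otherwise. Let $k(x)$ be the sum of the labels $\pm1$ of the essential circles. If $D$ is oriented, with $n_+$ positive and $n_-$ negative crossings, put
\[
q(x)=|\pi(x)|+(\text{sum of all labels})+n_+-2n_-.
\]
An edge $x\to y$ has $q(x)=q(y)$ and $k(x)\le k(y)$. The orientation is used only for the shifts by $n_\pm$.

\subsection{The Khovanov cube}
Suppose $\pi(x)=\pi(z)\sqcup\{a,b\}$. The paths of two edges from $x$ to $z$ come in two orders, with the same number of paths in each order. This number is at most one, except in a \emph{ladybug}. In a ladybug the ends of the arcs of $a$ and $b$ alternate on one circle of $D_{\pi(z)}$. This circle is labelled $+$ in $z$, and the circle obtained from it by both surgeries is labelled $-$ in $x$. There are then two paths in each order, since either surgery creates two circles, which can be labelled $+,-$ in two ways.

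A \emph{right point} of a crossing is a point just outside the crossing, reached by walking along its arc to an end and turning right. It lies on every resolution. Define squares as follows. When there is one path in each order, the two paths form a square. In a ladybug, the paths through $y$ and $y'$, of opposite orders, form a square if
\begin{equation}\label{eq:ladybug}
y(p)=y'(p),
\end{equation}
where $p$ is a right point of $a$ or of $b$. All four right points give the same rule. This is the right ladybug matching of \cite[Section 5.4]{LS}.

\begin{theorem}[{\cite[Section 5]{LS}, \cite{LLS,LLS2}}]\label{thm:LS}
These edges and squares present a Burnside cube $\cC_{\kh}(D)$ over $N$. It corresponds to the Khovanov flow category of $D$.
\end{theorem}

The level sets of $k$ are convex. Let $\cC_{\akh}(D)$ be the disjoint union of the full subcategories on them; it corresponds to the annular flow category. The two cubes split into pieces $\cC^q_{\kh}(D)$ and $\cC^{q,k}_{\akh}(D)$ according to the gradings.

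\subsection{Equivariant Khovanov homotopy type}\label{sub:ekh}
Let $D$ be $m$-periodic. The rotation permutes the crossings freely, and it preserves edges and right points. So $\cC_{\kh}(D)$ and $\cC_{\akh}(D)$ are equivariant Burnside cubes. Let $N_-$ be the set of negative crossings, so that $\R^{N_-}\cong\R[G]^{n_-/m}$.

\begin{definition}\label{def:X}
The equivariant Khovanov homotopy types of $D$ are the $G$-spectra
\[
\X^q_{\kh}(D)=\Sigma^{-\R^{N_-}}\rl{\cC^q_{\kh}(D)},\qquad
\X^{q,k}_{\akh}(D)=\Sigma^{-\R^{N_-}}\rl{\cC^{q,k}_{\akh}(D)}.
\]
\end{definition}

By Theorems~\ref{thm:LLS} and~\ref{thm:LS}, forgetting the action gives the usual Khovanov and annular Khovanov homotopy types.

For either cube $\cC$, the dual of $C_{*+n_-}(\cC)\otimes\Lambda^{n_-}\Z^{N_-}$ is the corresponding Khovanov complex. The rotation permutes its generators, with one sign from reordering the $1$-smoothed crossings and one from reordering the negative crossings. This is the action defined in \cite[Section 2]{Pol}.

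\section{Categorical and geometric fixed points}\label{sec:fixed}

Let $H\subset G$ have order $h>1$. Regard $\bar D=D/H$ as a diagram in $\C^*$ by means of the covering map $\zeta\mapsto\zeta^h$. A generator $\bar x$ of $\bar D$ lifts to a generator $x$ of $D$.

\begin{theorem}[Categorical Fixed Point Theorem]\label{thm:cat}
Lifting generators extends to an isomorphism of Burnside cubes
\[
\cC_{\akh}(\bar D)\cong\cC_{\kh}(D)^H=\cC_{\akh}(D)^H.
\]
It takes the gradings $(q,k)$ to $(hq-(h-1)k,\,k)$.
\end{theorem}

\begin{proof}
By Subsection~\ref{sub:cubes}, it is enough to compare the objects, edges and squares of $\cC_{\akh}(\bar D)$ and $\cC_{\kh}(D)^H$. The second equality then follows, because all fixed morphisms will preserve $k$.

\smallskip
\emph{Objects.} Lifting is a bijection onto the fixed generators. An essential circle lifts to one essential circle, and a trivial circle lifts to $h$ trivial circles. So lifting preserves $k$ and multiplies $q-k$ by $h$.

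\smallskip
\emph{Edges.} Let $\pi(\bar x)$ be $\pi(\bar y)$ with one crossing added. The corresponding cobordism consists of cylinders and one pair of pants $P$. By unique factorization, the number of morphisms $x\to y$ in $\cC_{\kh}(D)$ is the matrix coefficient of the $h$-fold cover of this cobordism. We claim that it is $1$ if $\cC_{\akh}(\bar D)$ has an edge $\bar x\to\bar y$, and $0$ otherwise. This suffices, since a unique morphism between fixed objects is fixed.

Cylinders lift to cylinders, so we may assume that $\bar x$ and $\bar y$ agree away from $P$. The winding numbers of the boundary circles of $P$ are $0$ or $\pm1$ and have sum zero. So either none or two of these circles are essential.

If none is, then $k(\bar x)=k(\bar y)$ and the cover of $P$ consists of $h$ copies of $P$. The claim follows.

If two are, the cover of $P$ is connected, with Euler characteristic $-h$ and $h+2$ boundary circles. It is therefore planar. Since $h>1$, it has exactly one marked boundary circle if and only if the trivial circle of $P$ is unmarked and exactly one essential circle of $P$ is marked. Downstairs,
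\[
k(\bar y)-k(\bar x)=2-2\,\#\{\text{marked essential circles of }P\}.
\]
By \eqref{eq:planar}, the same condition thus says that there is an edge $\bar x\to\bar y$ and that it preserves $k$. This proves the claim.

\smallskip
\emph{Squares.} The edges determine the squares, except for a ladybug from $\bar x$ to $\bar z$ with $k(\bar x)=k(\bar z)$. Its circle $\bar Z$ is labelled $+$ in $\bar z$ and turns into a circle labelled $-$ in $\bar x$. Hence $\bar Z$ is trivial and bounds a disc in $\C^*$. One arc $\bar a$ of the ladybug lies in this disc, and the other arc $\bar b$ lies outside. Let $A$ and $B$ be their sets of lifts.

Let $f\colon x\to z$ be a fixed morphism. For $T\subset A\cup B$, let $f_T$ be the generator over $\pi(z)\cup T$ through which $f$ factors. The square that $f$ defines in $\cC_{\kh}(D)^H$ passes through $f_A$ and $f_B$. Choose $a\in A$ and a right point $p$ of $a$. By \eqref{eq:ladybug}, we must show that $f_A(p)=f_B(p)$.

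Let $Z$ be the lift of $\bar Z$ that carries $a$. Choose $b\in B$ with an end on $Z$, and put $B'=B\setminus\{b\}$. Closing up $\bar b$ inside the disc gives an embedded circle, of winding number $0$ or $\pm1$.
\begin{itemize}
\item If it is $0$, both ends of $b$ lie on $Z$, and the arcs of $B'$ do not touch $Z$.
\item If it is $\pm1$, the arcs of $B$ join the $h$ lifts of $\bar Z$ in a cycle. Surgery on $B'$ splices the other $h-1$ lifts, all labelled $+$, into $Z$ at one point. The second end of $b$ lies on the spliced-in part, so the ends of $b$ alternate with those of $a$.
\end{itemize}
In both cases $a$ and $b$ form a ladybug after surgery on $B'$. In both cases also $f_{\{a\}}(p)=f_{B'\cup\{a\}}(p)$, because merging with a circle labelled $+$ does not change a label. The arcs of $A\setminus\{a\}$ do not touch $Z$, so
\[
f_A(p)=f_{\{a\}}(p)=f_{B'\cup\{a\}}(p)=f_{B'\cup\{b\}}(p)=f_B(p).
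\]
The third equality is \eqref{eq:ladybug} for the ladybug just found.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
Apply Proposition~\ref{prop:fixed} and Theorem~\ref{thm:cat} in each grading. By (E3), the desuspension by $\R^{N_-}$ becomes the desuspension by $\R^{N_-/H}$, and $N_-/H$ is the set of negative crossings of $\bar D$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout, $\cC(D)$ is either $\cC_{\kh}(D)$ or $\cC_{\akh}(D)$.

For part (1), apply Proposition~\ref{prop:cells} to the relevant graded piece of $\cC(D)$, obtaining $Y_0$ and $W_0$. Put $Y=\Sigma^{\R^{N_-}}Y_0$ and $W=W_0\oplus\C^{N_-}$. Then $\Sigma^{-W}Y$ is the spectrum of Definition~\ref{def:X}. Its cellular cochains, with their action, are the ones described in Subsection~\ref{sub:ekh}.

For part (2), an equivariant isotopy descends to an isotopy of the quotient link in the solid torus. Apply Reidemeister's theorem there and lift. The two periodic diagrams are then related by equivariant planar isotopies, and by Reidemeister moves performed simultaneously in the $m$ disjoint translates of a disc $\Delta\subset\C^*$. An equivariant planar isotopy gives an isomorphism of equivariant Burnside cubes. It remains to treat the moves.

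\subsection{Local cancellation}
A \emph{state} of the tangle $D\cap\Delta$ is a resolution of it with a label on each closed circle. Write $s<s'$ if $s'$ arises from $s$ by changing one $0$-smoothing to a $1$-smoothing, with the same labels on the closed circles that this change does not touch. This generates a partial order on states.

A generator of $D$ has a state in each translate of $\Delta$, and these states depend monotonically on the generator. So for a convex set $Q$ of states, the generators whose $m$ states all lie in $Q$ form an invariant convex set. Denote the resulting cube by $\cC(D)[Q]$.

Call $\{s<s'\}$ a \emph{cancelling pair} if the two states differ by one surgery, which either merges a closed circle labelled $+$ in $s$ into a strand, or splits a closed circle labelled $-$ in $s'$ off a strand.

\begin{lemma}\label{lem:cancel}
Let $Q$ be convex, and let $P\subset Q$ be a cancelling pair that is upward or downward closed in $Q$. Then $\rl{\cC(D)[Q]}$ and $\rl{\cC(D)[Q\setminus P]}$ are $G$-equivalent, by a map that preserves the gradings.
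\end{lemma}

\begin{proof}
We verify the hypothesis of Corollary~\ref{cor:whitehead}. On the chain level, remove $P=\{s<s'\}$ from the discs one at a time. Each step removes a subcomplex or a quotient complex, whose generators have state $s$ or $s'$ in the current disc.

By the merge and split formulas, the edges from generators with state $s'$ to those with state $s$ form a bijection. These edges preserve $k$, because the small circle is trivial and the other circle keeps its label. So the removed complex is the cone of an isomorphism and is acyclic. This settles the trivial subgroup.

For $H\ne1$, Theorem~\ref{thm:cat} gives $\cC(D)[Q]^H=\cC_{\akh}(D/H)[Q]$, and likewise for $Q\setminus P$. The same argument applies, with $m/|H|$ discs.
\end{proof}

\subsection{Independence under equivariant Reidemeister moves}
A subscript on a resolution denotes the label of its closed circle.

\smallskip
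\emph{The first two moves.} Let $D'$ arise from $D$ by a move that adds crossings. For the second move, number the two crossings so that $10$ is the original tangle. Starting from the set of all states, apply Lemma~\ref{lem:cancel} to the following pairs, in the order given. The arrows $\uparrow$ and $\downarrow$ indicate whether the pair is upward or downward closed in the set that remains.
\[
\begin{array}{l|l|l|l}
\text{move}&\text{states}&\text{pairs removed}&\text{state left}\\ \hline
\text{positive kink}&0_\pm,\ 1&\{0_+,1\}\uparrow&0_-\\
\text{negative kink}&0,\ 1_\pm&\{0,1_-\}\downarrow&1_+\\
\text{second move}&00,\ 10,\ 01_\pm,\ 11&\{01_+,11\}\uparrow,\ \ \{00,01_-\}\downarrow&10
\end{array}
\]
The state $s$ that is left is the original tangle, possibly with an extra circle carrying a fixed label. So $\cC(D')[\{s\}]$ has the same objects, edges and squares as $\cC(D)$. By Lemma~\ref{lem:formal}(c),
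\[
\rl{\cC(D')}\simeq S^{\R^J}\wedge\rl{\cC(D)},
\]
where $J$ is the set of new crossings that carry a $1$-smoothing. In each row, $J$ and the set of new negative crossings are free $G$-sets of the same size. Hence the suspension cancels against the extra desuspension in Definition~\ref{def:X}. The grading $k$ is unchanged. The grading $q$ changes in each disc by $-1+1$, by $1+1-2$ and by $1+1-2$ in the three rows, so it is unchanged as well.

\smallskip
\emph{The third move.} Let $\sigma_1,\sigma_2$ be the generators of the three-strand braid group whose $0$-smoothings are the trivial braid. Ignoring orientations, every third move follows from second moves and the braid relation. So let $D_1$ and $D_2$ meet $\Delta$ in $\sigma_1\sigma_2\sigma_1$ and $\sigma_2\sigma_1\sigma_2$, respectively.

Let $D'$ be the unoriented periodic diagram that has $\sigma_1\sigma_2\sigma_1\sigma_2$ there instead, and call its crossings $a,b,c,d$ in order. The $0$-smoothing of $d$ gives $D_1$, and the $0$-smoothing of $a$ gives $D_2$. Name a resolution by its $1$-smoothed crossings. A closed circle occurs exactly in $ac$, $acd$, $bd$ and $abd$, one in each. The surgery at $d$ does not touch the circle of $ac$, and the surgery at $a$ does not touch the circle of $bd$. Hence the states that have a circle labelled $+$, or that contain $abc$ or $bcd$, form an upward closed set. Its complement is the convex set
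\[
Q=\{\emptyset,\ a,\ b,\ c,\ d,\ ab,\ bc,\ cd,\ ad,\ ac_-,\ bd_-,\ acd_-,\ abd_-\}.
\]
Remove from $Q$, in this order, the pairs
\[
\{cd,\ acd_-\},\qquad\{ad,\ abd_-\},\qquad\{d,\ bd_-\}.
\]
Each splits off a circle labelled $-$, and each is upward closed in the set that remains. We are left with
\[
Q_1=\{\emptyset,\ a,\ b,\ c,\ ab,\ bc,\ ac_-\}.
\]
In all these states $d$ has the $0$-smoothing, so they are states of $D_1\cap\Delta$. That tangle has just two other states, $ac_+<abc$, and they form an upward closed cancelling pair. Lemmas~\ref{lem:cancel} and~\ref{lem:formal}(c) give $G$-equivalences
\[
\rl{\cC(D')[Q]}\simeq\rl{\cC(D')[Q_1]}=\rl{\cC(D_1)[Q_1]}\simeq\rl{\cC(D_1)}.
\]
The set $Q$ is symmetric under $a\leftrightarrow d$, $b\leftrightarrow c$. The same argument, with the pairs $\{ab,abd_-\}$, $\{ad,acd_-\}$, $\{a,ac_-\}$ and then $\{bd_+,bcd\}$, gives $\rl{\cC(D')[Q]}\simeq\rl{\cC(D_2)}$.

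All these maps preserve $k$ and the unshifted quantum grading. The diagrams $D_1$ and $D_2$ have the same $n_+$ and $n_-$. Hence $\X(D_1)$ and $\X(D_2)$ are $G$-equivalent in every grading. By (E2), these are equivalences in the equivariant Spanier--Whitehead category. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Independence of the ladybug matching}
The convention of turning right in \eqref{eq:ladybug} does not affect the result. We adapt the argument of \cite[Proposition 6.5]{LS}. The map $(\zeta,t)\mapsto(1/\bar\zeta,-t)$ is the half-turn of $\C^*\times\R$ about its core circle. It is equivariantly isotopic to the identity through rotations about that circle. It takes $D$ to the diagram $D^\dagger$ obtained by inverting the plane and switching all crossings.

The inversion commutes with $G$, carries each resolution $D_u$ to $D^\dagger_u$, preserves the gradings, and exchanges left and right. So the cube of $D$ formed with left turns is equivariantly isomorphic to $\cC(D^\dagger)$. By Theorem~\ref{thm:main}, it defines the same equivariant stable homotopy type as $\cC(D)$.

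\end{document}
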